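\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pr}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\safe}{\trianglelefteq}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{On products of scattered chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattered dimension of a poset is the least number of scattered chains in whose product it embeds. We settle the question of Pouzet, Si Kaddour and Zaguia whether this number, when finite, equals the dimension. It does in dimension two, and it need not in any larger dimension. Among countable lattices of length three and dimension at most four, it takes arbitrarily large finite values, and no countable list of forbidden subposets decides whether it is finite. For $n\geq 6$, the obstructions to scattered dimension at most $n$ can be bounded in size iff there is an $\omega_1$-strongly compact cardinal. We also prove that an order-scattered algebraic convex geometry of finite order-dimension is topologically scattered.
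\end{abstract}
\maketitle

\section{Introduction}

A poset $P$ is \emph{scattered}, or \emph{order-scattered}, if none of its subsets is ordered like the chain $\Q$ of rationals. Its \emph{dimension} $\dim P$ \cite{DM} is the least number of chains in whose product $P$ embeds, and its \emph{scattered dimension} $\sdim P$ is the least number of scattered chains in whose product $P$ embeds. We write $\infty$ when no finite number suffices.

Bonnet and Pouzet \cite{BP} showed that a scattered order is the intersection of its scattered linear extensions. The number of extensions needed is harder to control. For instance, the infinite binary tree is scattered and has dimension two, but its scattered dimension is infinite. Pouzet, Si Kaddour and Zaguia asked whether such a jump to infinity is the only way in which the two dimensions can differ \cite[Questions 1 and 2]{PSZ}.

\begin{pr}\label{question}
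Suppose that a poset embeds into a product of $n$ chains, and also into a product of finitely many scattered chains. Does it embed into a product of $n$ scattered chains?
\end{pr}

The answer is positive for posets without infinite antichains and for distributive lattices \cite{PSZ}. In general it was left open, even for $n=2$. Adaricheva and Pouzet restated the problem \cite[Remark 9.5]{AP} after proving its analogue for semilattices in the course of their study of convex geometries.

\begin{thm}\cite[Theorem 9.4]{AP}\label{join}
Let $P$ be a join-semilattice with a join-preserving embedding into a product of $n$ chains. The following are equivalent: $P$ has such an embedding into a product of $n$ scattered chains; $P$ has such an embedding into a product of finitely many scattered chains; the ideal lattice of $P$ is topologically scattered; the ideal lattice of $P$ is order-scattered.
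\end{thm}

We solve Problem \ref{question} for every $n$. The answer is positive for $n\leq 2$ (Theorem \ref{two}) and negative for each $n\geq3$, where there is a countable lattice of dimension $n$ and scattered dimension $n+1$ (Theorem \ref{three}).

Our main construction, in section \ref{sec:Z}, shows that from dimension four on there is no bound at all. Define the two dimensions of a graph as those of its lattice of vertices and edges. We exhibit one countable graph $Z$ such that, for every finite graph $H$,
\[
\dim (Z\times H)\leq 4\qquad\text{and}\qquad \tfrac12\dim H\leq \sdim(Z\times H)\leq 2\dim H
\]
(Theorem \ref{main}). The lattices involved are countable and have length three. They are therefore algebraic, and scattered in both senses. Thus Theorem \ref{join} has no counterpart for order embeddings, even if $n$ is replaced in the conclusion by a function of $n$.

The program of \cite{PSZ} was to describe these classes by \emph{obstructions}, that is, by forbidden subposets. Its authors found ten obstructions to finite scattered dimension, and asked whether these, or some other finite list, suffice among posets of finite dimension \cite[Question 5 and Problem 1]{PSZ}. We prove in section \ref{sec:lists} that no countable list suffices. They also asked whether, for some cardinal $\lambda$, every poset of scattered dimension greater than $n$ contains one of size at most $\lambda$, and conjectured that $\lambda=\aleph_0$ works \cite[Question 3]{PSZ}. The conjecture holds for $n\leq2$. In section \ref{sec:size} we show that it is false for every $n\geq 6$, and that the existence of $\lambda$ is then equivalent to a large cardinal axiom.

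Section \ref{sec:convex} returns to convex geometries, where part of Theorem \ref{join} survives. Adaricheva and Pouzet asked whether an order-scattered algebraic convex geometry is topologically scattered \cite[Problem 4.2]{AP}, as is the case for distributive algebraic lattices \cite{Mis}. We show that this is true in finite order-dimension and false in general.

\section{Preliminaries}

We write $\down A$ and $\up A$ for the initial and the final segment generated by $A$, and $I(C)$ for the chain of initial segments of a chain $C$. A poset has scattered dimension at most $n$ iff its order is the intersection of $n$ scattered linear orders \cite{PSZ}. The following facts are classical, see \cite{Fr}. A chain covered by finitely many scattered subchains is scattered. So is a lexicographic sum of scattered chains over a scattered chain. If $C$ is a scattered chain then $I(C)$ is scattered, and if $C$ is also countable then $I(C)$ is countable.

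The power set $2^X$ carries the product topology. A space is \emph{topologically scattered} if each non-empty subset has an isolated point. If $K\subseteq 2^X$ is not topologically scattered, then it admits a \emph{Cantor scheme}: basic clopen sets $O_s$, $s\in 2^{<\omega}$, each meeting $K$, such that $O_{s0}$ and $O_{s1}$ are disjoint subsets of $O_s$. Such a scheme involves only countably many coordinates.

Let $\mathcal Y$ be a family of subsets of $X$, and let $\Cl(\mathcal Y)$ be the lattice of all intersections of its members, including $X$. A linear order on $X$ \emph{separates} $x$ from $Y$ if $y<x$ for all $y\in Y$. A finite list of linear orders \emph{realizes $\mathcal Y$ at $x$} if $x$ is separated, by some order of the list, from each $Y\in\mathcal Y$ not containing $x$. The list is a \emph{realizer} if this holds at every $x\in X$. The next lemma is a form of the standard relation between dimension and Ferrers relations, cf.\ \cite{PSZ}.

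\begin{lm}\label{realizer}
\begin{enumerate}
\item $\dim\Cl(\mathcal Y)\leq n$ iff $\mathcal Y$ has a realizer of $n$ orders, and $\sdim\Cl(\mathcal Y)\leq n$ iff it has a realizer of $n$ scattered orders.
\item Let $B\subseteq\Cl(\mathcal Y)$, and let $X'\subseteq X$ meet $C\setminus C'$ whenever $C,C'\in B$ and $C\not\subseteq C'$. If $n$ scattered orders realize $\mathcal Y$ at every point of $X'$, then $\sdim B\leq n$.
\end{enumerate}
\end{lm}
\begin{proof}
Given orders $\leq_1,\dots,\leq_n$, consider the order-preserving map $C\mapsto(\down_iC)_i$ into $\prod_i I(X,\leq_i)$. If the orders realize $\mathcal Y$ at some $x\in C\setminus C'$, then $x\in\down_iC\setminus\down_iC'$ for some $i$. This proves (2) and the ``if'' parts of (1).

Conversely, let $(f_i)_i$ embed $\Cl(\mathcal Y)$ into a product of $n$ chains, and let $\bar x$ be the least member of $\Cl(\mathcal Y)$ containing $x$. Order $X$ by the values $f_i(\bar x)$, breaking ties by a well-order. This order is scattered if the $i$-th chain is. If $x\notin Y\in\mathcal Y$, then for some $i$ we have $f_i(\bar x)>f_i(Y)\geq f_i(\bar y)$ for all $y\in Y$.
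\end{proof}

Graphs are simple and have at least three vertices. For a graph $G$, let $L(G)$ be the lattice consisting of $\emptyset$, the singletons, the edges and the whole vertex set. We put $\dim G:=\dim L(G)$ and $\sdim G:=\sdim L(G)$. A realizer of $G$ is a realizer of its family of singletons and edges.

\begin{lm}\label{hom}
If $G$ has a homomorphism $p$ to a finite graph $H$, then $\sdim G\leq 2\dim H$.
\end{lm}
\begin{proof}
Well-order the vertices of $G$. Each order in a realizer of $H$ gives two scattered orders on $G$: compare the images under $p$, and break ties by the well-order or by its reverse. Let $Y$ be a singleton or an edge of $G$, and let $x\notin Y$. Some order of the realizer separates $p(x)$ from $p(Y)\setminus\{p(x)\}$. At most one $y\in Y$ has $p(y)=p(x)$, so one of the two corresponding orders separates $x$ from $Y$.
\end{proof}

\section{Posets of dimension two}

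The aim of this section is the following theorem. The posets of scattered dimension at most two are also characterized in the last section of \cite{PSZ}, but that characterization leaves the implication $(ii)\Rightarrow(i)$ open.

\begin{thm}\label{two}
The following are equivalent for a poset $P$ with $\dim P\leq2$.
\begin{enumerate}[(i)]
\item $\sdim P\leq 2$;
\item $\sdim P$ is finite;
\item every countable subposet of $P$ has finite scattered dimension;
\item the closures of $\{\down x:x\in P\}$ and $\{\up x:x\in P\}$ in $2^P$ are topologically scattered.
\end{enumerate}
\end{thm}

A \emph{module} of $P$ is a non-empty subset $M$ such that each element outside $M$ is below all of $M$, above all of $M$, or incomparable to all of $M$. Call a poset \emph{good} if its order is the intersection of two scattered linear orders. A lexicographic sum of good posets over a good poset is good.

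\begin{lm}\label{modules}
If $P$ is not good, then it has a subposet with at least two elements whose only good modules are the singletons.
\end{lm}
\begin{proof}
Let $M,M'$ be good modules with a common point $x$. The module $M\cup M'$ is obtained from the good poset $(M'\setminus M)\cup\{x\}$ by substituting $M$ for $x$. Hence any two scattered orders that define the order of $M$ extend to two that define the order of $M\cup M'$, with $M$ an interval in both.

The union of a chain of good modules is a good module. To see this, pass to a well-ordered cofinal subchain and extend a pair of orders along it as above. At limits take unions. These are scattered, because any two of their points lie in a scattered interval.

By Zorn's lemma and the first paragraph, the maximal good modules partition $P$. Let $P'$ be a transversal, so that $P$ is the lexicographic sum of these modules over $P'$. As $P$ is not good, $|P'|\geq2$. The sum over a good module of $P'$ is a good module of $P$, so by maximality the former is a singleton.
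\end{proof}

Let $\mathfrak B(P)$ be the Boolean algebra of subsets of $P$ generated by the sets $\down x$ and $\up x$. Recall that a Boolean algebra is \emph{superatomic} if each non-trivial quotient has an atom. This holds iff its Stone space is topologically scattered, and it passes to subalgebras and quotients \cite[\S17]{Ko}.

\begin{proof}[Proof of Theorem \ref{two}]
The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ are clear.

$(iii)\Rightarrow(iv)$. Suppose that the closure of $\{\down x:x\in P\}$ admits a Cantor scheme $(O_s)$; the other case is dual. Choose $x_s$ with $\down x_s\in O_s$, and let $A$ be a countable set containing all $x_s$ and all coordinates of the scheme. By compactness, the closure of $\{A\cap\down x:x\in A\}$ in $2^A$ is uncountable. By $(iii)$, the order of $A$ is the intersection of scattered orders $\leq_1,\dots,\leq_m$. The sets $J_1\cap\dots\cap J_m$ with $J_i\in I(A,\leq_i)$ form a countable closed family containing every $A\cap\down x$, $x\in A$. This is a contradiction.

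$(iv)\Rightarrow(i)$. The map $U\mapsto(\{x:\up x\in U\},\{x:\down x\in U\})$ on the Stone space of $\mathfrak B(P)$ is continuous and one-to-one. It sends the principal ultrafilter at $p$ to $(\down p,\up p)$, so its range lies in the product of the two closures in $(iv)$. Hence $\mathfrak B(P)$ is superatomic. For $P'\subseteq P$, the algebra $\mathfrak B(P')$ is a subalgebra of a quotient of $\mathfrak B(P)$, and is superatomic too.

Suppose that $P$ is not good. By Lemma \ref{modules} we may assume that $|P|\geq 2$ and that all good modules are singletons. Let the order of $P$ be the intersection of linear orders $\leq_1$ and $\leq_2$. Call a set \emph{thin} if it is scattered in both. Thin sets form a proper ideal, and thin modules are singletons. By superatomicity, some $A\in\mathfrak B(P)$ is an atom modulo thin sets.

Consider the power set of $P$ modulo the sets whose intersection with $A$ is thin. In this quotient every member of $\mathfrak B(P)$ has class $0$ or $1$. Let $d_i(x)$ be the class of $\down_ix$. Both $\down_1x\cap\down_2x$ and $\down_1x\cup\down_2x$ belong to $\mathfrak B(P)$. Therefore, if one of $d_1(x),d_2(x)$ is different from $0$ and $1$, then they are complements of each other. Let $C$ be the set of these $x$. Partition $C$ according to the value of $d_1$, or equivalently of $d_2$.

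Since $d_i$ is monotone for $\leq_i$, the set $C$ and all its parts are intervals in both orders, and so are modules of $P$. If $x\leq y$ in $C$, then $d_i(x)\leq d_i(y)$ for both $i$, and complementation gives equality. Thus points in different parts are incomparable.

If $D\subseteq A$ is ordered like $\Q$ by some $\leq_i$, then $d_i$ is one-to-one on $D$ and omits $0$ and $1$ there. It follows that each part has thin intersection with $A$ and, since $A$ is not thin, that infinitely many parts meet $A$. Now $A$ is a Boolean combination of sets $\down p$, $\up p$ for finitely many $p$. A module avoiding these $p$ is contained in $A$ or disjoint from it. Hence infinitely many parts are contained in $A$. These are thin modules, and so are singletons. The union of two of them is a module with two elements, a contradiction.
\end{proof}

\section{Realizers with prescribed orders}

We now show that Theorem \ref{two} does not extend to any larger dimension.

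\begin{thm}\label{three}
For every $n\geq3$ there is a countable lattice of dimension $n$ and scattered dimension $n+1$.
\end{thm}

We need a way to assign tasks to particular members of a realizer. Auxiliary points serve a similar purpose in the reduction of Yannakakis \cite{Y}.

Fix a set $X$ and an integer $n$. A \emph{demand} is a pair $(Y,S)$ with $Y\subseteq X$ and $S\subseteq\{1,\dots,n\}$. Consider a list of linear orders on $X$, each carrying a label in $\{1,\dots,n\}$, with all labels used. The list \emph{meets $(Y,S)$ at $x$} if $x\in Y$, or some order with label in $S$ separates $x$ from $Y$. Given a set $\mathcal D$ of demands, add new points to form $X^+:=X\cup\{z_1,\dots,z_n\}$. Let $\mathcal D^+$ consist of the sets $X^+\setminus\{z_i\}$, $1\leq i\leq n$, and the sets $Y\cup\{z_i:i\notin S\}$, $(Y,S)\in\mathcal D$.

\begin{lm}\label{demands}
\begin{enumerate}
\item A realizer of $\mathcal D^+$ has at least $n$ orders. If it has exactly $n$, they can be labelled so that their restrictions to $X$ meet all demands at all points.
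\item A labelled list on $X$ extends to a list on $X^+$ that realizes $\mathcal D^+$ at each $z_i$, and at each $x\in X$ where all demands are met. Scattered orders remain scattered.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Each $z_i$ is the largest element of some order of the realizer; give that order the label $i$. It separates nothing from a set containing $z_i$.

(2) In each order with label $i$, put $z_i$ at the top and the other new points at the bottom.
\end{proof}

To \emph{prescribe} a linear order $M$ at the label $t$ is to include the demands $(\down_Mx,\{t\})$, $x\in X$. A single order with label $t$ meets these everywhere iff it equals $M$.

\begin{proof}[Proof of Theorem \ref{three}]
Let $N:=\Q\times\mathbb Z$, with the lexicographic order $<$. Enumerate $\Q$ as $q_0,q_1,\dots$, and partition $N$ into the finite sets $N_m:=\{(q_j,k):j+|k|=m\}$. Add new points $g_0,g_1,\dots$ to form $X$. At the labels $2$ and $3$ prescribe orders of the form
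\begin{align*}
M_2&:\quad N_0<N_1<g_0<N_2<g_1<N_3<g_2<\cdots,\\
M_3&:\quad \cdots<N_2<g_2<N_1<g_1<N_0<g_0.
\end{align*}
For each $m$ and each $u\in N_m\cup N_{m+1}$, add the demand $(Y_{m,u},\{1,2,3\})$, where
\[
Y_{m,u}:=\{g_m\}\cup\{v\in N_m\cup N_{m+1}:v\leq u\}.
\]
The points separated from $Y_{m,u}$ by $M_2$ or $M_3$ are exactly those outside $N_m\cup N_{m+1}\cup\{g_m\}$. So the orders with label $1$ have to separate from $Y_{m,u}$ each $v>u$ in $N_m\cup N_{m+1}$, and nothing else is required of them. Labels above $3$ occur in no demand, and we give them arbitrary well-orders.

One order suffices at the label $1$: put the points $g_m$ first, followed by $(N,<)$. Hence $\dim\Cl(\mathcal D^+)=n$, by Lemmas \ref{realizer} and \ref{demands}.

Two well-orders also suffice at the label $1$. In both, put the points $g_m$ first. Continue with $N_0\cup N_1,\ N_2\cup N_3,\dots$ in one of them, and with $N_0,\ N_1\cup N_2,\ N_3\cup N_4,\dots$ in the other, each of these sets being ordered by $<$. Hence $\sdim\Cl(\mathcal D^+)\leq n+1$. The lattice is countable, as it embeds into a finite product of countable chains.

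Finally, in a realizer of exactly $n$ orders, the order $<_1$ with label $1$ agrees with $<$ on every $N_m\cup N_{m+1}$. In particular $(q,k)<_1(q,k+1)$ for all $q,k$. If $q<r$, then for large $m$ the set $N_m$ contains points $(q,k)$ and $(r,-l)$ with $k,l>0$. So $(q,0)<_1(q,k)<_1(r,-l)<_1(r,0)$, and $<_1$ is not scattered.
\end{proof}

\section{The graph $Z$ and lattices of dimension four}\label{sec:Z}

A \emph{walk} is a finite sequence $w=w_0w_1\dots w_m$ of natural numbers such that $w_0=0$ and, for each $i<m$, either $w_{i+1}=w_i+1$ or $w_{i+1}<w_i$. Its \emph{length} is $m$ and its \emph{height} is $h(w):=w_m$. If $m>0$, we write $w^-$ for $w_0\dots w_{m-1}$, and call $w$ a \emph{rise} or a \emph{fall} according as its last step goes up or down. Let $R$ be the set of rises and $V$ the set of falls.

Write $u\sqsubseteq w$ if $u$ is a prefix of $w$. Write $u\safe w$ if, in addition, the walk does not go below $h(u)$ between $u$ and $w$. Both relations are partial orders. If $u\safe w$ and $u\sqsubseteq u'\sqsubseteq w$, then $u\safe u'$.

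\begin{df}
For $a,b\in V$, write $a\to b$ if $a\safe b^-$ and $h(b)<h(a)$. That is, $b$ is the first moment after $a$ at which the walk is lower than at $a$. The graph $Z$ has vertex set $V$, and its edges are the pairs $\{a,b\}$ with $a\to b$.
\end{df}

For a graph $H$ with vertex set $I$, the graph $Z\times H$ has vertex set $V\times I$, with $(u,i)$ adjacent to $(v,j)$ iff $u,v$ are adjacent in $Z$ and $i,j$ are adjacent in $H$.

\begin{thm}\label{main}
For every graph $H$ we have $\dim(Z\times H)\leq4$. If $H$ is finite, then
\[
\tfrac12\dim H\leq\sdim(Z\times H)\leq 2\dim H.
\]
\end{thm}

The graph $Z$ is an infinite relative of Burling's graphs \cite{Bu} and of the on-line game graphs of \cite{KW}. Finite graphs of dimension four and large chromatic number are known, see \cite{TW}. What we need is a canonical form for the scattered orders on $V$, which is Proposition \ref{canonical} below.

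If $j<h(p)$, there is exactly one rise $s\safe p$ of height $j+1$, namely the longest prefix of $p$ that is a rise of this height. We denote it by $\sigma(p,j)$. The \emph{source} of a fall $v$ is $\sigma v:=\sigma(v^-,h(v))$. Every rise is the source of some fall. We will also use the following observation:
\begin{equation}\label{obs}
\text{if } u\safe p,\ s\safe p \text{ and } h(u)<h(s), \text{ then } u\safe s^-.
\end{equation}
Indeed, $s\sqsubseteq u$ would give $h(u)\geq h(s)$, so $u$ is a proper prefix of $s$.

A \emph{slot over} a walk $w$ is a pair $(p,j)$ with $w\safe p$ and $h(w)\leq j<h(p)$. Every walk has slots over it. Put
\[
F(p,j):=\{p'j: p\safe p'\},
\]
where $p'j$ is $p'$ followed by $j$. Each $v\in F(p,j)$ is a fall with source $\sigma(p,j)$, and $w\safe v$. By \eqref{obs}, $\sigma(p,j)$ properly extends $w$.

A \emph{self-embedding} is a one-to-one map $\varphi$ of $R\cup V$ into itself that sends rises to rises and falls to falls, satisfies $\sigma\varphi v=\varphi\sigma v$ for $v\in V$, and preserves $\to$. Self-embeddings are closed under composition. We build them as follows.

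Fix a walk $r$. List the walks in a sequence of type $\omega$, each after its proper prefixes. We define a walk $\hat w$ for each walk $w$, and an integer $j(s)$ for each rise $s$. For the walk $0$ of length zero, put $\hat 0:=r$. When a later walk $w$ is reached, first take a walk $\tilde w$ with $\widehat{w^-}\safe\tilde w$ that is longer than all $\hat u$ defined so far. Then proceed as follows.
\begin{enumerate}
\item[(R)] If $w$ is a rise, choose a slot $(\hat w,j(w))$ over $\tilde w$, and put $\varphi w:=\sigma(\hat w,j(w))$.
\item[(F)] If $w$ is a fall, choose $\hat w\in F(\tilde w,j(\sigma w))$, and put $\varphi w:=\hat w$.
\end{enumerate}

\begin{lm}\label{construction}
Whatever choices are made, at each step {\rm(F)} with $s:=\sigma w$ the pair $(\tilde w,j(s))$ is a slot over $r$, and $F(\tilde w,j(s))\subseteq F(\hat s,j(s))$. The resulting map $\varphi$ is a self-embedding.
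\end{lm}
\begin{proof}
We prove the first assertion by induction along the list, together with
\begin{equation}\label{mono}
u\safe w\ \Longrightarrow\ \hat u\safe\hat w.
\end{equation}
Let $u\safe w$ with $u\neq w$. Then $u\safe w^-$, so $\hat u\safe\tilde w$. If $w$ is a rise, then $\tilde w\safe\hat w$ and we are done. Let $w$ be a fall with source $s$. From $s\safe w^-$ we get $\hat s\safe\tilde w$. This gives $j(s)<h(\tilde w)$ and the stated inclusion. Since $h(u)\leq h(w)<h(s)$, we have $u\safe s^-$ by \eqref{obs}, whence $h(\hat u)\leq h(\widehat{s^-})\leq j(s)$. So $(\tilde w,j(s))$ is a slot over $\hat u$, and $\hat u\safe\hat w$. Taking $u=0$ shows that it is a slot over $r$.

The inclusion shows that $\varphi$ commutes with $\sigma$. The walk $\varphi w$ extends $\tilde w$ and is a prefix of $\hat w$. So the lengths of the values of $\varphi$ increase along the list, and $\varphi$ is one-to-one.

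Let $a\to b$, and put $s:=\sigma a$, $t:=\sigma b$. By \eqref{mono}, $\hat a\safe\widehat{b^-}\safe(\hat b)^-$. It remains to check that $h(\hat b)=j(t)$ is less than $h(\hat a)=j(s)$. We have $h(t^-)=h(b)<h(a)$ and $a\safe b^-$, so $t^-$ is a proper prefix of $a$. As $t$ is a rise and $a$ is a fall, $t\sqsubseteq a^-$, and hence $t\safe a^-$. Also $h(t)\leq h(a)<h(s)$, so $t\safe s^-$ by \eqref{obs}. Therefore $j(t)<h(\hat t)\leq h(\widehat{s^-})\leq j(s)$.
\end{proof}

Call $A\subseteq V$ \emph{large} if it contains $\varphi(V)$ for some self-embedding $\varphi$, and \emph{small} otherwise. Finite sets are small. Under a self-embedding, images of large sets are large, and so preimages of small sets are small. The dichotomy in the next proof is modelled on the proof by Komj\'ath and R\"odl \cite{KR} that the universal triangle-free graph is indivisible.

\begin{lm}\label{indivisible}
The union of two small sets is small.
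\end{lm}
\begin{proof}
Taking preimages, it is enough to show that if $V=A\cup B$ then $A$ or $B$ is large. Suppose that for some walk $r$, the set $A$ meets $F(\tau)$ for every slot $\tau$ over $r$. Start the construction at $r$, and choose $\hat w\in A$ at each step (F). Then $\varphi(V)\subseteq A$. Otherwise, over every walk there is a slot $\tau$ with $F(\tau)\subseteq B$. Choose such a slot at each step (R). Then $\varphi(V)\subseteq B$.
\end{proof}

Let $\varepsilon\in\{+,-\}$ and $\pi\in\{\id,\sigma\}$. A linear order on $V$ is \emph{regular of kind $(\varepsilon,\pi)$} if the fibres of $\pi$ are intervals, arranged in type $\omega$ when $\varepsilon=+$ and in type $\omega^*$ when $\varepsilon=-$. The \emph{pull-back} of an order by $\varphi$ compares $u$ and $v$ as the given order compares $\varphi u$ and $\varphi v$. A self-embedding sends distinct fibres into distinct fibres, so pull-backs of regular orders are regular.

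\begin{prop}\label{canonical}
Every scattered linear order on $V$ has a regular pull-back by some self-embedding.
\end{prop}
\begin{proof}
We may replace the order by a pull-back or by its reverse at any time.

\begin{claim}
We may assume that $\down v$ is small for every $v\in V$.
\end{claim}
Suppose that each large set contains large sets $A_0<A_1$. Then each large set contains large sets $A_0<A'<A_1$. Picking a point of $A'$ and repeating inside $A_0$ and $A_1$ produces a copy of $\Q$. So some large set contains no such pair, and after pulling back we may assume that $V$ contains none. For each $v$, one of $\down v$ and $\up v$ is then small. By Lemma \ref{indivisible}, the same alternative holds for a large set of $v$. Pulling back again, and reversing if necessary, proves the claim.

In particular $V$ has no largest element. Fix a cofinal sequence $x_0<x_1<\cdots$. There are two cases.

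\emph{Case 1.} There are a walk $r$ and $x\in V$ such that, for every slot $\tau$ over $r$, the set $F(\tau)$ meets $\down x$ or is cofinal in $V$. Start the construction at $r$. At the $m$-th step of type (F), choose $\hat w\leq x$ or $\hat w>x_m$. The set $\{v:\varphi v\leq x\}$ is small, so its complement contains $\psi(V)$ for some self-embedding $\psi$. Only finitely many points of $\varphi\psi(V)$ lie below any $x_m$. The pull-back by $\varphi\psi$ is therefore regular of kind $(+,\id)$.

\emph{Case 2.} For every walk $r$ and every $x\in V$, there is a slot $\tau$ over $r$ such that $F(\tau)$ lies above $x$ and is bounded above. At each step (R), choose a slot whose set $F(\tau)$ is bounded above and lies above those of all slots chosen at earlier steps (R). By Lemma \ref{construction}, $\varphi$ maps the fibre $\sigma^{-1}(s)$ into $F(\hat s,j(s))$. The pull-back by $\varphi$ is therefore regular of kind $(+,\sigma)$.
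\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first define four orders on $V$. Let $\leq_1$ and $\leq_2$ be the lexicographic orders given by the natural order of the integers and by its reverse, with prefixes coming first in both. Let $\leq_3$ sort by increasing height and then by increasing length, and let $\leq_4$ sort by decreasing length. Remaining ties are broken arbitrarily.

If $a\to b$, then $a$ is below $b$ in the first two orders and above $b$ in the last two. Let $c\notin\{a,b\}$. If $c\not\sqsubseteq b$, then $\leq_1$ or $\leq_2$ separates $c$ from $\{a,b\}$. If $a\sqsubseteq c\sqsubseteq b$, then $\leq_3$ does, and if $c\sqsubseteq a$, then $\leq_4$ does. Likewise $\leq_1$, $\leq_2$ or $\leq_4$ separates $c$ from any other single vertex.

Fix a linear order on $I$. Order $V\times I$ by $\leq_t$ on the first coordinate, breaking ties by the order of $I$ for $t=1,3$ and by its reverse for $t=2,4$. For an edge $\{(a,i),(b,j)\}$ with $a\to b$, the other vertices $(b,k)$ are separated from it by one of the first two orders, and the other vertices $(a,k)$ by one of the last two. The remaining cases are covered above. Hence $\dim(Z\times H)\leq4$.

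Now let $H$ be finite. The upper bound on $\sdim(Z\times H)$ is Lemma \ref{hom}. For the lower bound, take a realizer of $Z\times H$ consisting of $n$ scattered orders. Each of them induces a scattered order on each $V\times\{k\}$. By repeated use of Proposition \ref{canonical}, one self-embedding $\varphi$ makes all these orders regular. The map $(v,k)\mapsto(\varphi v,k)$ is one-to-one and preserves edges, so the pull-back of a realizer is a realizer. We may thus assume that all the induced orders are regular.

Consider one order $\leq$ of the realizer, and let $(\varepsilon_k,\pi_k)$ be its kind on $V\times\{k\}$. The \emph{blocks of $k$} are the sets $f\times\{k\}$, where $f$ is a fibre of $\pi_k$. The \emph{cut} $J_k$ is the initial segment generated by $V\times\{k\}$ if $\varepsilon_k=+$, and the set of strict lower bounds of $V\times\{k\}$ if $\varepsilon_k=-$. The blocks of $k$ converge to this cut, from below or from above respectively, in the following sense. For every point $x$ on that side of the cut, all but finitely many blocks of $k$ lie strictly between $x$ and the cut. Moreover, there is a point strictly between any given block and the cut.

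Define a total quasi-order $\preceq$ on $I$ by comparing the cuts under inclusion and, when the cuts are equal, comparing the kinds in the order
\[
(+,\sigma),\quad(+,\id),\quad(-,\id),\quad(-,\sigma).
\]

\begin{claim}\label{triple}
There are distinct $a,b,c\in V$ with $a\to b$ such that, for each order $\leq$ of the realizer and its quasi-order $\preceq$:
\begin{enumerate}
\item if $k\prec l$, then $(u,k)<(u',l)$ for all $u,u'\in\{a,b,c\}$;
\item if $i,j,k$ are equivalent under $\preceq$, then $(c,k)$ lies between $(a,i)$ and $(b,j)$.
\end{enumerate}
\end{claim}
Define six walks by concatenation, with exponents denoting repetition:
\begin{align*}
o_1&:=0\,(1\,0)^{m_1}\,1, & o_2&:=o_1\,(2\,1)^{m_2}\,2, & o_3&:=o_2\,(3\,2)^{m_3}\,3,\\
o_4&:=o_3\,(4\,3)^{m_4}\,2, & o_5&:=o_4\,(3\,2)^{m_5}\,1, & o_6&:=o_4\,(3\,2)^{m_6}\,0.
\end{align*}
Put $a:=o_4$, $c:=o_5$ and $b:=o_6$. Then $a\to b$ and
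\[
(o_1,\dots,o_6)=(\sigma b,\ \sigma c,\ \sigma a,\ a,\ c,\ b).
\]
For each order of the realizer, each of $o_1,o_2,o_3$ selects a block of every $k$ with $\pi_k=\sigma$, and each of $o_4,o_5,o_6$ selects a block of every $k$ with $\pi_k=\id$. The points $(a,k)$, $(b,k)$, $(c,k)$ lie in selected blocks. Choose $m_1,\dots,m_6$ in turn so that the following hold for every order.
\begin{itemize}
\item If $J_k\subsetneq J_l$, then the selected blocks of $k$ lie below, and those of $l$ lie above, a point of $J_l\setminus J_k$ fixed in advance.
\item If $J_k=J_l$ and $\varepsilon_k=\varepsilon_l$, then a block of $k$ selected by a later $o_p$ is nearer to the cut than a block of $l$ selected by an earlier one.
\end{itemize}
By convergence, these conditions exclude only finitely many values at each stage. They give (1), because the sources are selected before the falls. They give (2), because $c$ occupies the middle place in both $(\sigma b,\sigma c,\sigma a)$ and $(a,c,b)$. This proves the claim.

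Refine each of the $n$ quasi-orders to two linear orders on $I$ that are opposite on every equivalence class. Let $\{i,j\}$ be an edge of $H$ and $k\notin\{i,j\}$. Some order of the realizer separates $(c,k)$ from the edge $\{(a,i),(b,j)\}$. By Claim \ref{triple}, in the corresponding quasi-order we have $i,j\preceq k$, and at most one of $i,j$ is equivalent to $k$. So one of its two refinements separates $k$ from $\{i,j\}$. Similarly, if $k\neq i$, then some order has $(a,i)<(c,k)$, so $i\preceq k$ and one refinement separates $k$ from $\{i\}$. Hence $\dim H\leq2n$.
\end{proof}

The proof of Claim \ref{triple}, with a single copy of $V$, also shows that $\sdim Z=\infty$. To apply Theorem \ref{main} we use the shift graphs of Erd\H{o}s and Hajnal \cite{EH}.

\begin{lm}\label{shift}
For all positive integers $d$ and $g$, there is a finite graph of dimension greater than $d$ with no odd cycle of length at most $g$.
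\end{lm}
\begin{proof}
Let $r:=2g+1$. The vertices are the increasing $r$-tuples from $\{1,\dots,M\}$, and $(x_1,\dots,x_r)$ is adjacent to $(x_2,\dots,x_{r+1})$. Along a cycle of length at most $g$, the middle entry of the first tuple is never dropped, and it moves by one place at each step. Such a cycle is therefore even.

Given $d$ linear orders on the vertices, colour each set $x_1<\dots<x_{2r}$ by the set of orders in which $(x_1,x_3,\dots,x_{2r-1})$ is below $(x_2,x_4,\dots,x_{2r})$. If $M$ is large, Ramsey's theorem gives a homogeneous set $x_1<\dots<x_{2r+1}$. In all $d$ orders, $(x_2,x_4,\dots,x_{2r})$ then lies between the adjacent vertices $(x_1,x_3,\dots,x_{2r-1})$ and $(x_3,x_5,\dots,x_{2r+1})$. So these orders are not a realizer.
\end{proof}

\begin{cor}
For all $n\geq4$ and $k\geq 1$, there is a countable lattice of dimension $n$ whose scattered dimension is finite and greater than $k$.
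\end{cor}
\begin{proof}
Take a finite graph $H$ with $\dim H>2k$, and form the linear sum of $L(Z\times H)$ and the Boolean lattice $2^n$. For both notions of dimension, the value on a linear sum is the maximum of the values on the summands.
\end{proof}

\section{Lists of obstructions}\label{sec:lists}

The freedom in the choice of $H$ lets us diagonalize against any proposed countable list of obstructions.

\begin{thm}\label{lists}
Let $B_0,B_1,\dots$ be posets of infinite scattered dimension. There is a countable lattice of length three, of dimension at most four and of infinite scattered dimension, into which no $B_m$ embeds.
\end{thm}
\begin{proof}
We begin with a consequence of compactness.

\begin{claim}\label{finitepart}
If $\sdim B=\infty$ and $k\geq3$, then some finite subposet of $B$ does not embed into $L(G)$ for any $k$-colourable graph $G$.
\end{claim}
Otherwise $B$ embeds into an ultraproduct of such lattices $L(G)$. This ultraproduct is $L(G^*)$, where $G^*$ is the ultraproduct of the graphs, and $G^*$ is $k$-colourable. By Lemma \ref{hom}, $\sdim B\leq2\dim K_k$, which is finite. This proves the claim.

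We choose integers $k_m$, finite posets $F_m$ and finite graphs $H_m$ recursively. Take $k_m\geq3$ such that $H_0,\dots,H_{m-1}$ are $k_m$-colourable. Take $F_m\subseteq B_m$ as in Claim \ref{finitepart} for $k=k_m$. By Lemma \ref{shift}, take $H_m$ with $\dim H_m>2m$ and with no odd cycle of length at most $\max_{l\leq m}(2|F_l|+3)$.

Let $H$ be the disjoint union of the $H_m$, and let $G:=Z\times H$. By Theorem \ref{main}, $\dim G\leq4$, and $\sdim G\geq\sdim(Z\times H_m)>m$ for every $m$.

Suppose that $F_m$ embeds into $L(G)$. Then it embeds into $L(G')$ for an induced subgraph $G'$ with at most $2|F_m|+3$ vertices. Each component of $G'$ lies in some $Z\times H_l$. If $l<m$, the component is $k_m$-colourable. If $l\geq m$, it is bipartite, since an odd cycle in it would project onto a subgraph of $H_l$ containing an odd cycle of length at most $2|F_m|+3$. So $G'$ is $k_m$-colourable, contrary to the choice of $F_m$. Hence $L(G)$ is the required lattice.
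\end{proof}

\section{The size of obstructions}\label{sec:size}

A poset of dimension greater than two contains a finite one. So, by Theorem \ref{two}, a poset of scattered dimension greater than two contains a countable one. For larger bounds the situation is different. Following Bagaria and Magidor \cite{BM}, a cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete proper filter, on any set, extends to a countably complete ultrafilter.

\begin{thm}\label{size}
Let $n\geq6$ and let $\lambda$ be an infinite cardinal. The following are equivalent.
\begin{enumerate}[(i)]
\item Every poset of scattered dimension greater than $n$ has a subposet of size at most $\lambda$ and of scattered dimension greater than $n$;
\item $\lambda^+$ is $\omega_1$-strongly compact.
\end{enumerate}
\end{thm}
\begin{proof}
$(ii)\Rightarrow(i)$. Let $E$ be the set of subsets of $P$ of size at most $\lambda$. Suppose that the order of each $A\in E$ is the intersection of scattered linear orders $\leq_1^A,\dots,\leq_n^A$. The sets $\{A\in E:A\supseteq A_0\}$, $A_0\in E$, generate a $\lambda^+$-complete filter. Extend it to a countably complete ultrafilter, and put $x\leq_iy$ if $x\leq_i^Ay$ for almost all $A$. These are linear orders whose intersection is the order of $P$. On any countable set, $\leq_i$ agrees with some $\leq_i^A$, so $\leq_i$ is scattered.

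$(i)\Rightarrow(ii)$. Let $\mathcal F$ be a $\lambda^+$-complete proper filter on a set $E$. A \emph{clause} is either a triple $(A_0,A_1,A_2)$ or a sequence $A_0\subseteq A_1\subseteq\cdots$ of subsets of $E$, with union in $\mathcal F$. An \emph{item} $e$ is a clause together with one of its indices, and $A_e$ denotes the corresponding term.

We define two relations on items. Put $e\to_1f$ if $A_e\cap A_f=\emptyset$, allowing $e=f$. The relation $\to_2$ holds only within clauses. In a triple it is the cycle $0\to_21\to_22\to_20$. In a sequence, $l\to_2m$ iff $q_l<q_m$, where $q_0,q_1,\dots$ enumerates $\Q$.

Let $N$ consist of two points $e^-,e^+$ for each item $e$. The \emph{constraints} are the triples
\[
(e^-,e^+,\{1,2\})\ \text{ for all } e,\qquad (e^+,f^-,\{i\})\ \text{ for } e\to_if.
\]
Orders $<_1,<_2$ \emph{satisfy} $(u,v,S)$ if $u<_iv$ for some $i\in S$.

Let $X$ consist of $N$ and a new point $v^*$ for each $v\in N$. Fix a well-order of the items. It gives four scattered orders on $N$: put the points of one sign above those of the other, and order both halves by the well-order or both by its reverse. Extend these orders to $X$ by placing $v^*$ immediately above $v$. Prescribe them at the labels $3,\dots,n$, using each at least once. For each constraint $(u,v,S)$, add the demand $(\{u,v^*\},\,S\cup\{3,\dots,n\})$. Let $\mathcal D$ be the resulting set of demands, and let $P:=\Cl(\mathcal D^+)$.

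In a constraint, $u$ and $v$ have opposite signs. It follows that the prescribed orders separate from $\{u,v^*\}$ every other point of $X$ except $v$, and that none of them separates $v$. So the demand asks exactly that $v$ be above both $u$ and $v^*$ in an order with label in $S$.

\begin{claim}\label{local}
Every subposet $B$ of $P$ of size at most $\lambda$ has $\sdim B\leq n$.
\end{claim}
Choose $X'\subseteq X^+$ of size at most $\lambda$ as in Lemma \ref{realizer}(2). The points of $X'\cap N$ come from at most $\lambda$ clauses. Since $\mathcal F$ is $\lambda^+$-complete, some $\xi\in E$ belongs to a term of each of these clauses. Let $T_1:=\{e:\xi\in A_e\}$, and let $T_2$ consist of the remaining items of these clauses. The relation $\to_1$ is empty on $T_1$. On $T_2$, the relation $\to_2$ is a disjoint union of finite acyclic relations. So $T_i$ has a well-order in which $e\to_if$ implies that $e$ precedes $f$.

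Define a well-order $<_i$ on $X$ in four consecutive parts: all points $v^*$; the points $e^+$ with $e\notin T_i$; the pairs $e^-<_ie^+$ with $e\in T_i$, in the order of $T_i$; the points $e^-$ with $e\notin T_i$. These orders satisfy all constraints $(e^+,f^-,\{i\})$. They satisfy $(e^-,e^+,\{1,2\})$ whenever $e\in T_1\cup T_2$, and in particular whenever $e^+\in X'$. Together with the prescribed orders, they meet all demands at all points of $X'\cap X$. The claim follows from Lemmas \ref{demands}(2) and \ref{realizer}(2).

By $(i)$ and Claim \ref{local}, $\sdim P\leq n$. By Lemmas \ref{realizer}(1) and \ref{demands}(1), there are scattered orders $<_1,<_2$ satisfying all constraints. Now put $T_i:=\{e:e^-<_ie^+\}$, so that each item lies in $T_1$ or $T_2$. If $e,f\in T_i$ and $e\to_if$, then $e^-<_if^-$. Therefore $A_e\cap A_f\neq\emptyset$ for all $e,f\in T_1$. Also, no clause has all its items in $T_2$, since $<_2$ contains neither a cycle nor a copy of $\Q$.

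Let $\mathcal U$ be the family of subsets of $E$ that contain $A_e$ for some $e\in T_1$. Any two members of $\mathcal U$ meet, and every clause has a term in $\mathcal U$. The clauses $(A,\emptyset,\emptyset)$ show that $\mathcal F\subseteq\mathcal U$. The clauses $(A,E\setminus A,\emptyset)$ and $(A\cap A',E\setminus A,E\setminus A')$ show that $\mathcal U$ is an ultrafilter. The increasing sequences with union $E$ show that it is countably complete.
\end{proof}

\begin{cor}
Let $n\geq6$. Some poset has scattered dimension greater than $n$ although all its countable subposets have scattered dimension at most $n$. A cardinal $\lambda$ as in Theorem \ref{size}$(i)$ exists iff there is an $\omega_1$-strongly compact cardinal.
\end{cor}
\begin{proof}
A countably complete ultrafilter on $2^\omega$ is principal, so it cannot extend the co-countable filter. Hence $(ii)$ fails for $\lambda=\aleph_0$. For the second assertion, note that every cardinal above an $\omega_1$-strongly compact one is $\omega_1$-strongly compact.
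\end{proof}

\section{Convex geometries with finite order-dimension}\label{sec:convex}

An \emph{algebraic convex geometry} is a family $\mathcal C$ of subsets of $X$ that contains $\emptyset$, is closed under intersections and directed unions, and satisfies the anti-exchange axiom: if $A\in\mathcal C$ and $x,y\notin A$ are distinct, then some member of $\mathcal C$ containing $A$ contains exactly one of $x,y$. Such a family is closed in $2^X$. Each of its maximal chains is $I(X,\leq)$ for a linear order $\leq$ on $X$, see \cite{W} and \cite{A}.

Every topologically scattered algebraic lattice is order-scattered. The converse was proved in \cite{AP} in finite join-dimension, and for geometries of relatively convex sets, where order-scatteredness forces finite order-dimension. For convex geometries, the next theorem contains both cases.

\begin{thm}\label{convex}
An order-scattered algebraic convex geometry $\mathcal C$ with $\dim\mathcal C$ finite is topologically scattered.
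\end{thm}
\begin{proof}
Suppose not. A Cantor scheme gives a countable subset of $X$ on which $\mathcal C$ has uncountably many traces. The traces form an algebraic convex geometry, which embeds into $\mathcal C$ by taking closures. So we may assume that $X$ is countable and $\mathcal C$ is uncountable.

Take a realizer $\leq_1,\dots,\leq_n$ of $\mathcal C$, and write $C^i:=\down_iC$. There are an uncountable $\mathcal F\subseteq\mathcal C$ and a set $J$ of indices such that $C\mapsto C^i$ is one-to-one on $\mathcal F$ for $i\in J$, and constant on $\mathcal F$ for $i\notin J$.

\begin{claim}\label{almost}
Each $C_0\in\mathcal F$ contains all but countably many members of $\mathcal F$.
\end{claim}
Take a maximal chain $I(X,\leq)$ through $C_0$. It is scattered, and hence countable. Let $C\in\mathcal F$ with $C\not\subseteq C_0$, and let $E$ be the least member of the chain containing $C$. Then $C_0\subsetneq E$.

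Consider the members $D$ of the chain with $C_0\subseteq D\subsetneq E$. For each such $D$, some $\leq_i$ separates a point of $C$ from $D$, so $D^i\subsetneq C^i$. Here $i\in J$, since otherwise $C^i=C_0^i\subseteq D^i$. As $J$ is finite and the sets $D$ form a chain, one $i\in J$ works for all $D$. If $E$ is the union of the sets $D$, then $E^i\subseteq C^i$. If not, then $E=D\cup\{x\}$ for one of them. In that case $x$ is the only point of $C$ that can lie outside $D^i$, so $x\in C$ and again $E^i\subseteq C^i$.

Thus $C^i=E^i$, and $C$ is determined by the pair $(E,i)$. There are countably many such pairs, which proves the claim.

By Claim \ref{almost}, for any countably many members of $\mathcal F$ there is a member strictly contained in all of them. This yields a strictly decreasing $\omega_1$-sequence of subsets of the countable set $X$, which is impossible.
\end{proof}

The hypothesis on the dimension cannot be dropped.

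\begin{exm}
Let $X$ be the infinite binary tree, enumerated in type $\omega$ with each node after its predecessors. A \emph{path} is a chain, possibly empty, that is an initial segment of the tree. Let $\mathcal C$ consist of the sets $I\cup B$, where $I$ is an initial segment of the enumeration and $B$ is a path.

If $I\subseteq I'$, then $(I\cup B)\cap(I'\cup B')=I\cup(B\cap(I'\cup B'))$, which is in $\mathcal C$. The family $\mathcal C$ is closed in $2^X$, being a continuous image of the compact space of pairs $(I,B)$. So it is closed under intersections and directed unions. The anti-exchange axiom holds, because we may add to $A$ the initial segment of the enumeration that ends at the earlier of $x$ and $y$.

Along a decreasing sequence in $\mathcal C$, the longest initial segment $I$ of the enumeration contained in the terms is eventually constant. If $\emptyset\neq B\setminus I\subsetneq B'\setminus I$ for paths $B,B'$, then $B$ is a proper initial segment of $B'$. Hence $\mathcal C$ is well-founded, and so order-scattered. But it contains the Cantor set of infinite branches, so it is not topologically scattered.
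\end{exm}

Two quantitative questions are left open by our results.

\begin{pr}
Are the finite values of the scattered dimension bounded on posets of dimension three? Does Theorem \ref{size} hold for $n=3,4,5$?
\end{pr}

\end{document}
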